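# Singular masas in Ã₂ group factors: a proof from the presentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Steger proved that three commuting generators of an $\widetilde A_2$ group generate a singular maximal abelian subalgebra of the group factor, and that its Pukánszky invariant has a type $\mathrm I_\infty$ summand. We give a short proof that uses no building theory. The only group-theoretic input is the normal form for words, which is itself proved in a short appendix.

## 1. The theorem and its history

Let $P$ be the set of points of a finite projective plane of order $q\ge2$, and let $\lambda$ be a bijection from points to lines. A *triangle presentation* [CMSZ] is a set $\mathcal T\subset P^3$, invariant under cyclic permutations, with the following property: given $x,y\in P$, there is exactly one $z$ with $(x,y,z)\in\mathcal T$ if $y\in\lambda(x)$, and none otherwise. The associated *$\widetilde A_2$ group* is
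$$\Gamma=\langle\, P\mid xyz=e\ \text{ for }(x,y,z)\in\mathcal T\,\rangle .$$

On $\ell^2(\Gamma)$ put $L_g\delta_k=\delta_{gk}$ and $R_g\delta_k=\delta_{kg}$. For a subgroup $H$, write $W^*(H)=\{L_h:h\in H\}''$. A maximal abelian subalgebra (*masa*) $A\subset M$ is *singular* if every unitary $u\in M$ with $uAu^*=A$ lies in $A$.

For abelian $H$, let $\mathcal B$ be the commutant of the operators $L_h,R_h$ $(h\in H)$ on $\ell^2(\Gamma)\ominus\ell^2(H)$. As the commutant of an abelian von Neumann algebra, $\mathcal B$ is a direct sum of algebras of types $\mathrm I_n$, $1\le n\le\infty$. When $W^*(H)$ is a masa, its *Pukánszky invariant* is the type of $\mathcal B$.

**Theorem** ([RS, Theorem 2.8 and Corollary 3.4]). *Let $a,b,c\in P$ be distinct, mutually commuting generators of $\Gamma$, and let $H=\langle a,b,c\rangle$. Then:*

1. *$W^*(H)$ is a singular masa of $W^*(\Gamma)$.*
2. *Its Pukánszky invariant contains a type $\mathrm I_\infty$ summand.*

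This covers every abelian subgroup acting simply transitively on the vertices of an apartment of the building of $\Gamma$; see Section 5.

### Previous proofs

Robertson and Steger [RS] identify $H$ with an apartment. They compare it with its translates using the geometry of sectors and the fact that a periodic apartment is determined by a sector. They prove maximality and singularity separately.

Robertson, Sinclair and Smith [RSS, §5] prove strong singularity for a larger class of groups acting on Euclidean buildings. Strong singularity of masas in separable $\mathrm{II}_1$ factors was later shown to be equivalent to singularity [SSWW]. Jiang and Nowak [JN] prove the stronger statement that $W^*(H)$ is maximal amenable, using dynamics on the boundary of the building and a theorem of Boutonnet and Carderi [BC]. Sinclair and Smith [SS] develop the double coset approach to the Pukánszky invariant.

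All these proofs of (1) depend on the theorem that the Cayley complex of $\Gamma$ is a building, and on the large-scale geometry of buildings.

### What is new

The new ingredient is the proof of Proposition 2, which replaces all of that geometry by a computation of word lengths. If $g\notin H$ is shortest in its double coset and commensurates $H$, then $g$ must conjugate the $k$-th powers of two different generators to the same element, which is absurd.

The remaining steps are shortened forms of known ideas.

* The passage from cosets to normalizers is the argument of [RS, Lemma 2.7], in the tradition of Dixmier [D]. Applied directly, it gives maximality and singularity together.
* For (2), we borrow from [RS, Lemma 3.3] the idea of separating double cosets by normal forms. The explicit words $za^nz$ replace an inductive construction, and a shift replaces the analysis of abelian projections.

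We do not reprove the results on more general periodic apartments in [RS, RSS, JN], or maximal amenability.

## 2. Normal words

A word in the alphabet $P\sqcup P^{-1}$ is *normal* if each pair of consecutive letters has one of the forms
$$xy\ \text{ or }\ y^{-1}x^{-1}\quad(y\notin\lambda(x)),\qquad\qquad x^{-1}y\quad(x\ne y),$$
where $x,y\in P$. The inverse of a normal word is normal.

**Normal form** ([CMSZ, Proposition 3.2], [CM, Lemma 6.2]; proved in the appendix). *Each $g\in\Gamma$ is represented by exactly one normal word. The length of this word is the word length $|g|$.*

Put $S=\{a,b,c\}$. The hypotheses are symmetric in these three letters, so we may rename them freely.

**Lemma 1.** *For $s\in S$ we have $\lambda(s)\cap S=S\setminus\{s\}$. Moreover $abc=e$, and the normal word of each $h\in H$ has the form $x^{-i}y^j$ with $x\neq y$ in $S$ and $i,j\ge0$.*

*Proof.* Let $x\ne y$ in $S$. The words $xy$ and $yx$ represent the same element, so one of them is not normal. That element therefore has length one, and so neither word is normal. Thus $y\in\lambda(x)$. Also $a\notin\lambda(a)$, since otherwise the distinct lines $\lambda(a),\lambda(b)$ would both contain $a$ and $c$. The same holds for $b$ and $c$.

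Now $ab=ba=z^{-1}$ with $(a,b,z),(b,a,z)\in\mathcal T$. Cyclic invariance gives $z\in\lambda(a)\cap\lambda(b)=\{c\}$, so $abc=e$.

Finally, multiply a product of powers of $a,b,c$ by a power of $abc$ to make the median exponent zero. This gives a word $x^{-i}y^j$, which is normal because $s\notin\lambda(s)$ for $s\in S$. ∎

In particular, $|h^n|=n|h|$ for $h\in H$ and $n\geq 0$. By the triangle inequality,
$$|h|=\lim_{n\to\infty}\frac{|h^ng|}{n}\qquad(h\in H,\ g\in\Gamma).\tag{$*$}$$

## 3. Singularity

**Proposition 2.** *If $g\notin H$, the set of cosets $\{Hgh:h\in H\}$ is infinite.*

*Proof.* This set depends only on $HgH$, so take $g$ shortest in its double coset and identify it with its normal word. This word is nonempty, and it neither begins nor ends with a letter of $S\cup S^{-1}$.

The word $gs$ is normal for at least two $s\in S$. Indeed, if $g$ ends in an inverse letter, all three work. If $g$ ends in $x\in P\setminus S$, then $\lambda(x)$ contains at most one point of $S$, because the lines joining two points of $S$ are $\lambda(a),\lambda(b),\lambda(c)$.

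Applying the same observation to $g^{-1}$ and renaming, we may assume that $a^{-1}g$ and $b^{-1}g$ are normal.

Suppose the set of cosets is finite. Since $H$ permutes it, there is $k\ge1$ with $Hgs^k=Hg$ for all $s\in S$. Choose $s\in S$ with $gs$ normal, and put $h=gs^kg^{-1}\in H$. For $t\in\{a,b\}$ and $n\ge1$,
$$h^ng=gs^{kn},\qquad (t^{-1}h)^ng=t^{-n}gs^{kn}.$$
The right-hand sides are normal words, so $(*)$ gives
$$|h|=k,\qquad |a^{-1}h|=|b^{-1}h|=k+1 .$$

The $k$ letters of the normal word of $h$ lie in $S\cup S^{-1}$ and commute, so any one of them, say $\ell$, can be moved to the front. Hence $|a^{-1}\ell|=|b^{-1}\ell|=2$. This excludes $\ell=a$ and $\ell=b$. It also excludes $a^{-1},b^{-1},c^{-1}$, because
$$b^{-1}a^{-1}=a^{-1}b^{-1}=c,\qquad a^{-1}c^{-1}=b .$$
So every letter is $c$, and $h=c^k$.

We have shown that $s^k=g^{-1}c^kg$ for two different $s\in S$. This contradicts uniqueness of normal words. ∎

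**Proof of Theorem (1).** Put $A=W^*(H)$. Let $u\in W^*(\Gamma)$ be a unitary with $uAu^*=A$, and put $\xi=u\delta_e$. For $h\in H$, the unitary $v=uL_hu^*$ lies in $A$ and satisfies
$$v\xi=u\delta_h=R_h\xi .$$
Since $v$ commutes with the projection onto each $\ell^2(Hg)$,
$$\|\xi|_{Hg}\|_2=\|(v\xi)|_{Hg}\|_2=\|(R_h\xi)|_{Hg}\|_2=\|\xi|_{Hgh^{-1}}\|_2 .$$
If $g\notin H$, Proposition 2 shows that $\xi$ has this same norm on infinitely many disjoint cosets, so the norm is zero. Hence $\xi\in\ell^2(H)$.

The trace-preserving conditional expectation $E_A$ therefore satisfies $E_A(u)\delta_e=u\delta_e$, which gives $u=E_A(u)\in A$. In particular, every unitary of $A'\cap W^*(\Gamma)$ lies in $A$. Thus $A$ is both maximal abelian and singular. ∎

## 4. The Pukánszky invariant

**Proposition 3.** *There are $g_1,g_2,\ldots\notin H$ such that the map $(h,n,h')\mapsto hg_nh'$ is injective on $H\times\{1,2,\dots\}\times H$.*

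*Proof.* The three points of $S$ are not collinear, so exactly $3(q+1)-3=3q$ lines meet $S$. Since $3q<q^2+q+1$, some line $\lambda(z)$ misses $S$. By Lemma 1, $z\notin S$. As $\lambda(a)\cap\lambda(b)=\{c\}$, we may assume after renaming that $z\notin\lambda(a)$. Put
$$g_n=za^nz\qquad(n\ge1).$$
Then $x^{-i}g_ns^k$ is normal for all $x,s\in S$ and $i,k\ge0$. In particular $g_n\notin H$, by Lemma 1.

It suffices to show that $hg_n=g_mh'$, with $h,h'\in H$, forces $h=h'=e$ and $n=m$. Write $h=x^{-i}y^j$ and $h'=s^{-k}t^l$ as in Lemma 1. Since $H$ is abelian, the equation becomes
$$x^{-i}\,za^nz\,s^k=y^{-j}\,za^mz\,t^l .$$
Both sides are normal, so they are the same word. As $x\ne y$ and $s\ne t$, we get $i=j=k=l=0$ and $n=m$. ∎

**Proof of Theorem (2).** Define a map from the complement of $H$ in $\Gamma$ to itself by sending $hg_nh'$ to $hg_{n+1}h'$ and fixing all other elements. By Proposition 3, this map is well defined and injective, omits $g_1$, and commutes with left and right multiplication by $H$.

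It therefore induces a non-unitary isometry in $\mathcal B$, so $\mathcal B$ is not finite. A direct sum of algebras of types $\mathrm I_n$ with $n<\infty$ is finite. Hence the type $\mathrm I_\infty$ summand of $\mathcal B$ is nonzero. ∎

## 5. Two remarks

**The formulation with apartments.** The Cayley graph of $\Gamma$ is the 1-skeleton of an $\widetilde A_2$ building [CMSZ]. Suppose an abelian subgroup $K$ acts simply transitively on the vertices of an apartment. After conjugating, we may assume the apartment contains $e$, so its vertex set is $K$.

Since the apartment is connected, $K\cap P$ generates $K$. Since $e$ has six neighbours in the apartment, $K\cap P$ has at least three elements. It has at most three, because any three distinct ones have product $e$ by Lemma 1. So the theorem applies to $K$.

**Factoriality.** We never used that $W^*(\Gamma)$ is a factor, and this now follows. A central element $f$ lies in the masa $W^*(H)$, and the function $f\delta_e$ is invariant under conjugation. It is therefore supported on $H\cap g_1Hg_1^{-1}$, which is $\{e\}$ by Proposition 3.

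## Appendix: proof of the normal form

We include a direct proof of this known fact so that no building theory enters through a citation. Consider the following rewriting rules, where $\varnothing$ is the empty word:

* $xx^{-1}\to\varnothing$ and $x^{-1}x\to\varnothing$;
* $xy\to z^{-1}$ and $y^{-1}x^{-1}\to z$, if $(x,y,z)\in\mathcal T$;
* $xy^{-1}\to r^{-1}s$, if $x\ne y$ and $(r,x,p),(s,y,p)\in\mathcal T$.

In the last rule, $p$ must be the unique point of $\lambda(x)\cap\lambda(y)$, and it determines $r$ and $s$. Thus each non-normal two-letter word is the left side of exactly one rule, and the irreducible words are the normal words.

The rules hold in $\Gamma$ and imply its defining relations. So two words represent the same element exactly when they are equivalent under the rules. Each rule either shortens a word, or keeps its length and moves an inverse letter to the left. Hence rewriting terminates and never increases length. It remains to prove uniqueness.

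Newman's lemma [N] says that, in a terminating system, each equivalence class contains a unique irreducible word, provided any two one-step reductions of a word have a common descendant. Reductions at disjoint positions commute, so only overlaps in three-letter words need checking. The rules are invariant under inversion of words, so we may assume the middle letter is $y\in P$. There are six cases. All triples listed belong to $\mathcal T$.

1. The word $y^{-1}yy^{-1}$ gives $y^{-1}$ both ways.

2. The word $y^{-1}yw$, with $(y,w,p)$, gives $w$ and $y^{-1}p^{-1}\to w$.

3. The word $xyy^{-1}$, with $(x,y,z)$, gives $x$ and $z^{-1}y^{-1}\to x$.

4. The word $y^{-1}yw^{-1}$, with $w\ne y$ and $(r,y,p),(s,w,p)$, gives $w^{-1}$ and $y^{-1}r^{-1}s\to ps\to w^{-1}$.

5. The word $xyw$, with $(x,y,z),(y,w,p)$, gives $z^{-1}w$ and $xp^{-1}$. If $x=p$, then $z=w$ and both cancel. Otherwise the triples $(z,x,y),(w,p,y)$ give $xp^{-1}\to z^{-1}w$.

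6. The word $xyw^{-1}$, with $w\ne y$ and $(x,y,z),(r,y,p),(s,w,p)$, gives $z^{-1}w^{-1}$ and $xr^{-1}s$. If $x=r$, then $z=p$ and both reduce to $s$. Otherwise the triples $(z,x,y),(p,r,y)$ give $xr^{-1}s\to z^{-1}ps$, which reduces to $z^{-1}w^{-1}$. ∎
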